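\documentclass{amsbook}
\usepackage{amssymb}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf 1}
\newcommand\bT{\mathbf T}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\begin{document}
\frontmatter
\title[Periodic Orbits of Dual-Permutation Circuits]{Periodic Orbits of Dual-Permutation Circuits:\\ the Classification of Chaotic Gates and Poisson Statistics at Polynomial Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

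\begin{abstract}
A dual-permutation circuit is a local dynamics on a chain of $L$ sites with $d$ states which is reversible both in time and in space. In the presence of on-site disorder, its periodic orbits are known to have the statistics of the cycles of a uniform permutation, provided that the gate satisfies a genericity hypothesis for every period.

We first decide which gates have these statistics, for every $d$. There are only two obstructions: the gate lets one of its two inputs cross without being affected by the other, or $d\leq 4$ and the gate is affine. For every other gate we obtain the joint factorial moments of the numbers of orbits of all periods, up to an order which cannot be raised in general. We also let the periods grow with the chain: the numbers of orbits of periods between $21\log\log L$ and $L^{1/12}$ are close in total variation to independent Poisson variables.

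Then we study the finitely generated group of cellular automata behind these results. We prove that it acts on the periodic sequences as transitively as its abelianization permits, and that it mixes them with words of polynomial length.
\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}
\section*{Presentation of the Article}

The spectrum of a chaotic quantum system is expected to have the statistics of a random matrix. For systems with local interactions, Bertini, Kos and Prosen prove a form of this principle in \cite{BKP18,BKP21}. They consider circuits which are unitary in the direction of space as well as in the direction of time. For interacting qubit gates with on-site disorder, they show that the spectral form factor tends to the random matrix value at every fixed time.

Orlov, Horv\'ath, Klobas, Prosen and Bertini propose in \cite{OHKPB} a classical counterpart. The evolution is a permutation of a finite set of configurations, its spectrum is determined by its cycles, and the reference ensemble is the uniform permutation. For \emph{dual-permutation} gates, they express the moments of the cycle counts through the invariant vectors of a transfer matrix in the space direction, and they construct the invariant vectors which account for the uniform permutation. They call a gate \emph{generic} when there are no others, and they obtain the random permutation statistics under this hypothesis. The hypothesis consists of one condition for each period and each order of moment. It is tested numerically in \cite{OHKPB} for $d=3$, and it fails for some gates. To our knowledge, no gate had been proved to satisfy it for all periods, even for the first moment.

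\medskip
In the first part of this article we settle this question. Theorem \ref{Th:Main} gives a dichotomy for all dual-permutation gates over all alphabets. The gates of two explicit families already fail at the first moment of the number of orbits of period six. Every other gate has the random permutation moments, jointly for all periods. For instance, on five letters or more, a gate is chaotic exactly when each of the two crossing letters is affected by the other.

We go beyond the predictions of \cite{OHKPB} in two respects. First, the limit $L\to\infty$ is taken there at fixed period. We bound the gap of the transfer matrix by an inverse polynomial, and so we reach periods which are a power of $L$ (Corollary \ref{Cor:Poisson}). Second, the moments of the number of orbits of period $T$ are predicted there up to the order $\ell_T$, the number of primitive necklaces of length $T$ on $d^2$ letters. We prove them up to the order $\ell_T-2$, and we show that the last two orders cannot be included in general (Proposition \ref{Prop:Sharp}).

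\medskip
The second part contains the group theory. Read in the direction of space, the circuit is a random product of reversible cellular automata acting on sequences indexed by time. The action of the whole automorphism group of a shift on its periodic points is studied by Boyle and Krieger \cite{BK} and by Boyle, Lind and Rudolph \cite{BLR}, and the sign and gyration homomorphisms used below come from there. Here only a fixed finite set of automata is available.

We borrow several ideas. Long-range controlled operations are built from commutators as in Barrington's theorem \cite{Bar}, in its version for solvable groups \cite{BST}. This method is applied to cellular automata with two tracks by Salo \cite{Salo}. We make the controls independent by the isolation method of Valiant and Vazirani \cite{VV}, and we alternate the two tracks as in the Feistel construction of Luby and Rackoff \cite{LR}. The passage from short words to a spectral gap is a comparison argument in the manner of \cite{DSC}.

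We do not treat the time-reversal invariant ensemble of \cite{OHKPB}, nor gates which are not dual-permutations. Our exponents are not optimized.

\medskip
Chapter \ref{Ch:Statement} defines the circuits and states the results. Chapter \ref{Ch:Reduction} deduces them from three propositions on permutation groups. The first of these is proved in Chapter \ref{Ch:Cell}. Chapter \ref{Ch:Rounds} constructs the controlled operations, and Chapter \ref{Ch:Mixing} uses them to prove the other two.

\section*{Notations and Preliminaries}

The alphabet is $X=\{0,\dots,d-1\}$. The letters $c,C$ in estimates denote positive constants which depend only on $d$. Logarithms are natural, and $(k)_r=k(k-1)\cdots(k-r+1)$.

The shift of a sequence indexed by $\Z$ is $(\sigma z)_j=z_{j+1}$. We call $z$ \emph{$T$-periodic} if $\sigma^Tz=z$. The \emph{period} of a sequence, or of a point under a permutation, always means the least period.

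\begin{definition}[Tracks and necklaces]
An element of $\Omega=(X^2)^\Z$ is written $\omega=(x,y)$, where $x,y\in X^\Z$ are its two \emph{tracks}. We denote by $\Omega_T$ the set of elements of period $T$. An orbit of $\sigma$ in $\Omega_T$ is a \emph{necklace}, and $\ell_T=|\Omega_T|/T$ is the number of necklaces. In particular $\ell_1=d^2$.
\end{definition}

\begin{lemma}\label{Lem:Count}
If $d\geq3$, then $\ell_T$ is strictly increasing in $T$, and $\ell_T>3d^T$ for $T\geq2$.
\end{lemma}

\begin{proof}
At most $\sum_{1\leq s\leq T/2}d^{2s}\leq\frac98d^T$ of the $T$-periodic elements have a smaller period. Hence $d^T(d^T-\frac98)\leq T\ell_T\leq d^{2T}$. Both claims follow, the second since $3^T-\frac98>3T$ for $T\geq2$.
\end{proof}

We quote two results on permutation groups. The first is the $2$-transitive case of the theorem of Liebeck and Saxl on minimal degrees \cite{LS}. The second is read from the list of $2$-transitive groups \cite[Section 7.7]{DM}.

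\begin{theorem}[$2$-transitive groups]\label{Th:Groups}
Let $K$ be a $2$-transitive group of degree $N$ which does not contain the alternating group.
\begin{enumerate}
\item Every nontrivial element of $K$ moves at least $N/3$ points.
\item Assume $N\in\{9,16,25,36\}$. Then $K$ is of affine type, that is, it has a regular elementary abelian normal subgroup, or $N=9$ and $K\leq\mathrm{P\Gamma L}_2(8)$ in its action on the projective line, or $N=36$ and $K=\mathrm{Sp}_6(2)$.
\end{enumerate}
\end{theorem}

\part{The Periodic Orbits of Random Circuits}

\chapter{Statement of the Main Theorem and Applications}\label{Ch:Statement}

\section{Cycles of uniform permutations}

For a permutation $F$ of a finite set, let $C_T(F)$ be its number of cycles of length $T$. The trace of its $t$-th power is $\Tr F^t=\sum_{T\mid t}TC_T(F)$.

Consider a list of periods $\bT=(T_1,\dots,T_n)$. We denote by $r_T$ the number of occurrences of $T$ in the list, and we set $\Theta=T_1+\dots+T_n$. The quantity
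\[
N_\bT(F)=\prod_TT^{r_T}\big(C_T(F)\big)_{r_T}
\]
counts the $n$-tuples of points which lie in distinct cycles and have periods $T_1,\dots,T_n$.

If $F$ is uniform on a set of at least $\Theta$ points, a direct count gives $\E N_\bT(F)=1$. Independent Poisson variables $C_T$ with means $1/T$ have these same factorial moments. They approximate the cycle counts in total variation, jointly for all periods which are small compared with the size of the set \cite{AT}. We look for circuits such that $\E N_\bT(F)$ tends to one.

\section{Dual-permutation circuits}

\begin{definition}[Gates]
A \emph{gate} is a permutation $f$ of $X^2$, written $f(a,b)=(c,e)$.
\begin{enumerate}
\item It is a \emph{dual-permutation} gate if each of the pairs $(a,c)$ and $(b,e)$ determines $(a,b)$. Its \emph{dual} is then the permutation $g(a,c)=(e,b)$ of $X^2$.
\item It has a \emph{free mover} if $e$ is a function of $a$ alone, or $c$ is a function of $b$ alone. Such a function is necessarily a bijection.
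\item It is \emph{exceptional} if it has a free mover, or if $d\leq4$ and $f$ is affine when $X$ is identified with $\F_2$, $\F_3$ or $\F_2^2$.
\end{enumerate}
\end{definition}

For $d\leq4$ all permutations of $X$ are affine, so the identification does not matter. A dual-permutation gate is affine if and only if its dual is, since they have the same graph up to the order of the coordinates. For $d=2$ all gates are affine. Hence a non-exceptional gate has $d\geq3$.

\begin{example}
\begin{enumerate}
\item {\bf Swap:} The gate $f(a,b)=(b,a)$ has two free movers.
\item {\bf Cat map:} The gate $f(a,b)=(a+b,a+2b)$ modulo $d$ is a dual-permutation. It is not exceptional for $d\geq5$.
\item {\bf Minimal scattering:} For $d\geq3$, let $f$ be the swap except that
\[
(2,0)\mapsto(1,2),\quad(2,1)\mapsto(0,2),\quad(0,2)\mapsto(2,1),\quad(1,2)\mapsto(2,0).
\]
This is a dual-permutation gate with no free mover. For $d=3,4$ it agrees with the swap at $5$ and $12$ points respectively, so it is not affine. Hence non-exceptional gates exist for every $d\geq3$.
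\end{enumerate}
\end{example}

\begin{definition}[Random circuits]
Let $L$ be even and index the sites by $\Z/L$. Let $u_{h,i}$, for $h\in\Z/2$ and $i\in\Z/L$, be independent uniform elements of $\Sym(X)$. The \emph{layer} $h$ applies $u_{h,i}$ to each site $i$, and then applies $f$ to each pair of sites $(i,i+1)$ with $i\equiv h\pmod2$. The \emph{circuit} $F_L$ is the random permutation of $X^L$ consisting of layer $0$ followed by layer $1$. We write $m_L(\bT)=\E N_\bT(F_L)$.
\end{definition}

The disorder is sampled once and is the same at every time step. Thus $F_L$ acts on $d^L$ points but depends on only $O(L)$ random bits.

\section{Statements of the results}

We call a list $\bT$ \emph{admissible} if $r_T\leq\ell_T-2$ for every $T$. Limits are taken along even $L$.

\begin{theorem}[Classification of chaotic gates]\label{Th:Main}
Let $f$ be a dual-permutation gate on $d\geq2$ letters.
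\begin{enumerate}
\item If $f$ is not exceptional, then $m_L(\bT)\to1$ exponentially fast in $L$, for every admissible list $\bT$.
\item If $f$ is not exceptional and $\min_iT_i\geq20\log(2n)$, then for every even $L$,
\begin{equation}\label{Eq:Rate}
|m_L(\bT)-1|\leq2\,d^{2\Theta}\exp\big(-cL/\Theta^{10}\big).
\end{equation}
\item If $f$ is exceptional, then $\limsup_L\E\big[6\,C_6(F_L)\big]\geq2$.
\end{enumerate}
\end{theorem}

The theorem is proved in Sections \ref{Sec:Lack} and \ref{Sec:Proof}. Its first application concerns the moments of the traces, which play the role of the spectral form factor.

\begin{corollary}[Traces at fixed times]\label{Cor:Traces}
Let $f$ be a non-exceptional dual-permutation gate and let $n\leq d^2-2$. For any $t_1,\dots,t_n\geq1$, the expectation of $\prod_i\Tr F_L^{t_i}$ has the same limit as for a large uniform permutation. In particular, for every $t\geq1$,
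\[
\E\Tr F_L^t\longrightarrow\sum_{T\mid t}1,\qquad\operatorname{Var}\Tr F_L^t\longrightarrow\sum_{T\mid t}T.
\]
\end{corollary}

\begin{corollary}[Poisson statistics at polynomial times]\label{Cor:Poisson}
Let $f$ be a non-exceptional dual-permutation gate, and let $I_L$ be the set of integers in $[21\log\log L,\,L^{1/12}]$. The total variation distance between $(C_T(F_L))_{T\in I_L}$ and a family of independent Poisson variables with means $1/T$ is $O(1/L)$.
\end{corollary}

The restriction to admissible lists is not an artefact of the proof.

\begin{proposition}[The last two orders]\label{Prop:Sharp}
For every dual-permutation gate, one has $\limsup_Lm_L(\bT)\geq2$ in the following two cases:
\begin{enumerate}
\item $d$ is even and $\bT$ consists of $\ell_1-1$ copies of $1$;
\item $\bT$ consists of $\ell_T$ copies of some $T\geq3$.
\end{enumerate}
\end{proposition}

\chapter{Reduction to a Group of Cellular Automata}\label{Ch:Reduction}

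\section{Exchanging space and time}

A permutation of $X^2$ acts on $\Omega$ by acting on every cell $(x_j,y_j)$, and we keep the same name for this action. We set
\[
H=\Sym(X)\times\Sym(X),\qquad S(x,y)=(x,\sigma y),\qquad U=Sg.
\]
All these maps are bijections of $\Omega$ which commute with $\sigma$. Moreover $S$ commutes with $H$.

Let $\Xi_\bT$ be the set of tuples of $\Omega_{T_1}\times\dots\times\Omega_{T_n}$ whose entries lie in distinct necklaces. Every bijection which commutes with $\sigma$ permutes $\Xi_\bT$, and so acts unitarily on $\ell^2(\Xi_\bT)$. We denote by $P$ the orthogonal projection onto the $H$-invariant vectors. Then $P_i=U^iPU^{-i}$ is the projection onto the vectors invariant under $H_i=U^iHU^{-i}$.

The following is the space-time duality of \cite{OHKPB}, in the form that we need.

\begin{lemma}[Transfer formula]\label{Lem:Transfer}
One has $m_L(\bT)=\Tr\big[\sigma^{-L/2}(PU)^L\big]$, the trace being taken on $\ell^2(\Xi_\bT)$.
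\end{lemma}

\begin{proof}
Run the circuit for all times, with layers numbered by $h\in\Z$. Let $\alpha_i(h)$ and $\beta_i(h)$ be the letters at site $i\in\Z$ just before and just after the gates of layer $h$. These arrays are $L$-periodic in $i$ and satisfy
\[
\alpha_i(h)=u_{h,i}\,\beta_i(h-1),
\]
together with
\[
\big(\beta_i(h),\beta_{i+1}(h)\big)=f\big(\alpha_i(h),\alpha_{i+1}(h)\big)\quad\text{for }i\equiv h\pmod 2.
\]
The solutions are in bijection with $X^L$ through $(\beta_i(-1))_i$, and $F_L$ corresponds to the translation of $h$ by two.

Define $\omega^i\in\Omega$ by $\omega^i_j=(\alpha_i(i+2j),\beta_i(i+2j))$. The gate relations say that $g(\omega^i_j)=(\beta_{i+1}(i+2j),\alpha_{i+1}(i+2j))$. The on-site relations then become
\[
\omega^{i+1}=\theta_{i+1}U\omega^i,\qquad\theta_{i+1}=\big(u_{i+1,i+1},\,u_{i,i+1}^{-1}\big)\in H.
\]
Periodicity in $i$ becomes $\omega^{i+L}=\sigma^{L/2}\omega^i$. Conversely, this invertible recursion reconstructs both arrays from $\omega^0$, and they are periodic as soon as $\omega^L=\sigma^{L/2}\omega^0$.

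Hence $X^L$ is in bijection with the fixed points in $\Omega$ of
\[
W=\sigma^{-L/2}\,\theta_LU\cdots\theta_1U,
\]
and $F_L$ corresponds to $\sigma$. Therefore $N_\bT(F_L)$ is the number of fixed points of $W$ in $\Xi_\bT$. The elements $\theta_1,\dots,\theta_L$ are independent and uniform in $H$, and each of them averages to $P$.
\end{proof}

Let $\mathcal W_T$ be the group of permutations of $\Omega_T$ which commute with $\sigma$. For a necklace $\alpha$, let $R_\alpha\in\mathcal W_T$ act as $\sigma$ on $\alpha$ and trivially elsewhere. A choice of one point in each necklace identifies $\mathcal W_T$ with $(\Z/T)^{\ell_T}\rtimes\Sym(\ell_T)$. The sum of the rotations and the sign define a surjective homomorphism
\begin{equation}\label{Eq:Gyr}
\mathcal W_T\longrightarrow\Z/T\times\{\pm1\},
\end{equation}
whose kernel we denote by $\mathcal A_T$.

\section{A criterion of lack of chaos}\label{Sec:Lack}

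\begin{lemma}\label{Lem:Orbits}
Let $\Gamma$ be the group generated by all the $H_i$, $i\in\Z$. Then $\limsup_Lm_L(\bT)$ is at least the number of orbits of $\Gamma$ in $\Xi_\bT$.
\end{lemma}

\begin{proof}
Choose an even $M$ such that $U^M$ and $\sigma^{M/2}$ act trivially on $\Xi_\bT$. Then $m_{kM}(\bT)=\Tr(P_0P_1\cdots P_{M-1})^k$. In finite dimension, a product of orthogonal projections is the identity on the intersection of their ranges and a strict contraction on its orthogonal complement. So this trace tends to the dimension of the space of $\Gamma$-invariant vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}(3)]
It suffices to find a subset of $\Omega$, invariant under $H$ and $U$, such that both the subset and its complement meet $\Omega_6$.

If $f$ has a free mover, then $H$ and $U$ transform one of the two tracks by shifts and permutations of letters only. We take the set of elements for which this track is constant.

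If $d\leq4$ and $f$ is affine, then $U$ and the elements of $H$ are affine maps which commute with $\sigma$. They preserve the set of sums of a $2$-periodic and a $3$-periodic element. This set meets $\Omega_6$. Its elements satisfy $\omega_0-\omega_2-\omega_3+\omega_5=0$, so it does not contain a nonzero $6$-periodic sequence supported on $6\Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Sharp}]
In the first case, $\Sym(X^2)$ acts simply transitively on $\Xi_\bT$. Since $d$ is even, $H$ acts on $\Omega_1=X^2$ by even permutations, and so does $\Gamma$.

In the second case, $\mathcal W_T$ acts simply transitively on $\Xi_\bT$. The groups $\Gamma$ and $H$ have the same image under \eqref{Eq:Gyr}. This image has order at most $4$, the order of the abelianization of $H$, and $4<2T$.

In both cases $\Gamma$ has at least two orbits, and Lemma \ref{Lem:Orbits} applies.
\end{proof}

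\section{Proof of the main theorem}\label{Sec:Proof}

\subsection{Presentation of the method}

We show that three consecutive groups $H_i$ contain enough elements to mix $\Xi_\bT$. The gate enters only through the following statement.

\begin{proposition}[One cell]\label{Prop:Cell}
If $f$ is a non-exceptional dual-permutation gate, then the subgroup of $\Sym(X^2)$ generated by $H$ and $g^{-1}Hg$ contains $A:=\Alt(X^2)$.
\end{proposition}

For $d\geq3$, let $G$ be the group of bijections of $\Omega$ generated by
\[
\mathcal S=H\cup A\cup SAS^{-1},
\]
and let $|\gamma|$ be the word length of $\gamma\in G$ with respect to $\mathcal S$. The group $G$ depends only on $d$.

\begin{proposition}[Transitivity]\label{Prop:Trans}
For every $t$, the image of $G$ in $\prod_{T\leq t}\mathcal W_T$ contains $\prod_{T\leq t}\mathcal A_T$. In particular, $G$ is transitive on $\Xi_\bT$ for every admissible $\bT$.
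\end{proposition}

\begin{proposition}[Mixing]\label{Prop:Mix}
If $\min_iT_i\geq20\log(2n)$, there is a random element $\gamma$ of $G$ with $|\gamma|\leq C\Theta^5$ such that, for every $\xi\in\Xi_\bT$, the law of $\gamma\xi$ is within total variation distance $1/16$ of the uniform law on $\Xi_\bT$.
\end{proposition}

These three propositions are proved in Part 2.

\subsection{Proof of the first two items}

We have $H_{-1}=g^{-1}Hg$ and $H_1=S(gHg^{-1})S^{-1}$. By Proposition \ref{Prop:Cell}, $H_{-1}$ and $H_0$ generate a group containing $A$. Conjugating by $U$, we see that $H_0$ and $H_1$ generate a group containing $SAS^{-1}$. Both groups are finite, of order at most $(d^2)!$. So every element of $\mathcal S$ is a product of at most $C$ elements of $H_{-1}\cup H_0\cup H_1$.

Let $\kappa$ be the norm of $P_{-1}P_0P_1$ on the orthogonal complement of the constants in $\ell^2(\Xi_\bT)$. Since $(PU)^3=U\,P_{-1}P_0P_1\,U^2$, Lemma \ref{Lem:Transfer} gives
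\begin{equation}\label{Eq:Kappa}
|m_L(\bT)-1|\leq|\Xi_\bT|\,\kappa^{\lfloor L/3\rfloor}\leq d^{2\Theta}\kappa^{\lfloor L/3\rfloor}.
\end{equation}

Let $v$ be a unit vector of mean zero at which this norm is attained, and write $\kappa^2=1-\varepsilon$. Set $v_0=v$, $v_1=P_1v_0$, $v_2=P_0v_1$ and $v_3=P_{-1}v_2$. By Pythagoras' theorem, $\sum_{k=1}^3\|v_k-v_{k-1}\|^2=\varepsilon$. Hence $v$ is within $\sqrt{3\varepsilon}$ of a vector fixed by $H_i$, for each $i\in\{-1,0,1\}$. The triangle inequality yields
\begin{equation}\label{Eq:Move}
\|v\circ\gamma-v\|\leq C|\gamma|\sqrt\varepsilon\qquad(\gamma\in G).
\end{equation}

Let $\bT$ be admissible. If $\varepsilon=0$, then $v$ is $G$-invariant, hence constant by Proposition \ref{Prop:Trans}, which is impossible. So $\kappa<1$, and (1) follows from \eqref{Eq:Kappa}.

For (2), take $\gamma$ as in Proposition \ref{Prop:Mix}. Let $Q(\xi,\xi')=\mathbb P(\gamma\xi=\xi')$, and let $\Pi$ be the matrix with all entries $1/|\Xi_\bT|$. The rows of $Q-\Pi$ have $\ell^1$ norm at most $1/8$. Its columns have $\ell^1$ norm at most $2$, since $Q$ is doubly stochastic. The Schur test gives $\|Q-\Pi\|\leq1/2$. Thus, by \eqref{Eq:Move},
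\[
\tfrac12\leq\|v-Qv\|\leq\E\|v-v\circ\gamma\|\leq C\Theta^5\sqrt\varepsilon .
\]
So $\varepsilon\geq c\Theta^{-10}$. Since $\kappa^{\lfloor L/3\rfloor}\leq2e^{-\varepsilon L/6}$, we obtain \eqref{Eq:Rate}.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{Cor:Traces}]
The product $\prod_i\Tr F^{t_i}$ is a linear combination of quantities $N_\bT(F)$ with at most $n$ entries, whose coefficients do not depend on $F$. These lists are admissible because $\ell_T\geq d^2$. We conclude by Theorem \ref{Th:Main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Poisson}]
Take $L$ large. Set $m=\lceil10\log L\rceil$ and $\lambda=\sum_{T\in I_L}1/T\leq\log L$. A list of at most $m$ elements of $I_L$ satisfies the hypothesis of Theorem \ref{Th:Main}(2), with $\Theta\leq mL^{1/12}$. The error in \eqref{Eq:Rate} is therefore at most $\eta=\exp(-L^{1/7})$.

We use multi-indices $k,r$ on $I_L$, with sums $|k|,|r|$ and products of binomial coefficients $\binom rk$. Write $\mathbf C=(C_T(F_L))_{T\in I_L}$ and $B_r=\E\binom{\mathbf C}r$. Let $B'_r=\prod_TT^{-r_T}/r_T!$ be the corresponding Poisson moment. Then $|B_r-B'_r|\leq\eta B'_r$ for $|r|\leq m$, and $\sum_{|r|=j}B'_r=\lambda^j/j!$.

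We have $\one(\mathbf C=k)=\binom{\mathbf C}k\one(|\mathbf C|-|k|=0)$. Applying the Bonferroni inequalities to the last indicator gives, for $|k|\leq m$,
\[
\Big|\mathbb P(\mathbf C=k)-\sum_{|r|<m}(-1)^{|r|-|k|}\binom rkB_r\Big|\leq\sum_{|r|=m}\binom rkB_r.
\]
Moreover $\mathbb P(|\mathbf C|>m)\leq\sum_{|r|=m}B_r$. The same inequalities hold for the Poisson family. Summing over $k$ and using $\sum_k\binom rk=2^{|r|}$, we bound the $\ell^1$ distance between the two laws by
\[
\eta\,e^{2\lambda}+6\,\frac{(2\lambda)^m}{m!}\leq\eta L^2+6\Big(\frac{2e}{10}\Big)^m=O(1/L).\qedhere
\]
\end{proof}

\part{The Group of the Circuit}

\chapter{The Group Generated on One Cell}\label{Ch:Cell}

We prove Proposition \ref{Prop:Cell}. Recall that $d\geq3$, and let $K$ be generated by $H$ and $H^*=g^{-1}Hg$. A point of $X^2$ has the coordinates $(a,c)$, and also the coordinates $(e,b)=g(a,c)$. The group $H$ permutes independently the values of $a$ and $c$, and $H^*$ does the same for $e$ and $b$.

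\section{Double transitivity}

\begin{lemma}
The group $K$ is $2$-transitive on $X^2$.
\end{lemma}

\begin{proof}
The group $H$ has three orbits on ordered pairs of distinct points: the set $O_a$ of pairs with the same $a$, the set $O_c$ of pairs with the same $c$, and the set $O$ of the remaining pairs. Define likewise the orbits $O_e,O_b,O^*$ of $H^*$. The sets $O$ and $O^*$ have $d^2(d-1)^2$ elements, and the four others have $d^2(d-1)$ elements.

Since $f$ is a bijection, $O_a\cap O_b=O_c\cap O_e=\emptyset$. Since there is no free mover, $O_a\neq O_e$ and $O_c\neq O_b$. As these sets have the same size, both $O_a$ and $O_c$ meet $O^*$. So $O_a\cup O_c\cup O^*$ lies in a single orbit of $K$, and it remains to see that $O$ meets $O^*$.

Otherwise $O^*\subset O_a\cup O_c$. Comparing sizes, we get $d=3$ and $O^*=O_a\cup O_c$. Then $e$ and $b$ are Latin squares in the variables $(a,c)$. The twelve Latin squares of order three are the functions $\pm a\pm c+\text{constant}$. So $g$ is affine, which is excluded.
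\end{proof}

\section{The alternating group}

Assume that $K$ does not contain $A$. For a transposition $\tau$ of $X$, the element $\tau\times\id$ of $H$ moves $2d$ points. For $d\geq7$ this contradicts Theorem \ref{Th:Groups}(1). For smaller $d$ we use Theorem \ref{Th:Groups}(2).

\begin{itemize}
\item If $d=6$, then $K=\mathrm{Sp}_6(2)$, of order $2^9\cdot3^4\cdot5\cdot7$. But $25$ divides $|H|$.
\item If $d=5$, then $|K|\leq|\mathrm{AGL}_2(5)|=12000$. But $|H|=14400$.
\item If $d=3$, the involution $\tau\times\id$ has three fixed points, whereas the involutions of $\mathrm{P\Gamma L}_2(8)$ have one. So $K$ is of affine type.
\item If $d=4$, then $K$ is of affine type.
\end{itemize}

We are left with $d\in\{3,4\}$ and a regular elementary abelian normal $p$-subgroup $E$ of $K$. It gives $X^2$ an affine structure which is preserved by $K$. A nonempty set of fixed points of an element of $K$ is then an affine subspace.

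Each row $\{a\}\times X$ is the set of fixed points of an element of $H$, so it is an affine subspace. The rows are parallel. For $d=3$ this holds because they are disjoint lines in a plane. For $d=4$, the union of two rows is the set of fixed points of some $\tau\times\id$, and the two rows are disjoint hyperplanes of this subspace. The same is true for the columns.

Hence $E$ permutes the rows and permutes the columns, that is, $E\leq H$. Being a normal $p$-subgroup of $H$ of order $d^2$, it is the group $E_0$ of the usual translations of $X^2$. The same argument for $H^*$ gives $E=g^{-1}E_0g$. So $g$ normalizes $E_0$ and is affine, which is excluded. This proves Proposition \ref{Prop:Cell}.\qed

\chapter{Controlled Operations}\label{Ch:Rounds}

From now on $d\geq3$, and the gate plays no further role.

\begin{definition}[Rounds]
For $\varphi:X^\Z\to\Sym(X)$, the \emph{round} $\mathsf Y_\varphi$ is the bijection of $\Omega$ given by
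\[
\mathsf Y_\varphi(x,y)=(x,y'),\qquad y'_j=\varphi(\sigma^jx)(y_j).
\]
We call $x$ the \emph{control} and $y'$ the \emph{updated track}. The round $\mathsf X_\varphi$ is defined by exchanging the two tracks.
\end{definition}

Rounds commute with $\sigma$, and $\varphi\mapsto\mathsf Y_\varphi$ is a homomorphism for the pointwise product.

The involution $J(x,y)_j=(y_{-j},x_{-j})$ normalizes $H$ and $A$, and satisfies $JSJ=\sigma^{-1}S$. So conjugation by $J$ preserves $\mathcal S$ and exchanges the two kinds of rounds, up to a reflection of the argument of $\varphi$. It is therefore enough to construct the rounds $\mathsf Y_\varphi$.

\section{Two lemmas}

We call a function $a:X\to\F_2$ \emph{even} if $\sum_{u\in X}a(u)=0$. Since $d\geq3$, for $u\neq u'$ the linear form $a\mapsto a(u)+a(u')$ is nonzero on the space of even functions.

\begin{lemma}[Moving the control]\label{Lem:Move}
Let $\tau$ be a transposition of $X$. For $a:X\to\F_2$ and $m\geq0$, let $Z_{m,a}$ be the round $\mathsf Y_\varphi$ with $\varphi(x)=\tau^{a(x_m)}$. If $a$ is even, then $Z_{m,a}\in G$ and $|Z_{m,a}|\leq C(m+1)$.
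\end{lemma}

\begin{proof}
All the $Z_{m,a}$ commute with each other, and $SZ_{m,a}S^{-1}=Z_{m+1,a}$. If $a$ is even, then $Z_{0,a}\in A$ and $Z_{1,a}\in SAS^{-1}$. So it suffices to find $D\in G$, with $|D|\leq2$, such that $DZ_{m,a}D^{-1}=Z_{m+2,a}$.

Let $w(x,y)=(y,x)$. One checks that $(SwS^{-1})w=\sigma^{-1}S^2$. If $w$ is an even permutation of $X^2$, we take this element for $D$.

Otherwise let $\delta$ be the indicator of one letter, so that $Z_{0,\delta}$ is a transposition of $X^2$. Then $wZ_{0,\delta}$ and $Z_{0,\delta}w$ belong to $A$, and we take
\[
D=\big(SZ_{0,\delta}wS^{-1}\big)\big(wZ_{0,\delta}\big)=Z_{1,\delta}\,\sigma^{-1}S^2\,Z_{0,\delta}.
\]
The two outer factors commute with every $Z_{m,a}$, so $D$ has the required property.
\end{proof}

A \emph{test} of width $q$ is a function $X^\Z\to\F_2$ of the form
\[
h(x)=b+\sum_{m=0}^{q-1}a_m(x_m),\qquad b\in\F_2,\quad a_m\text{ even}.
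\]

\begin{lemma}[Conjunction of tests]\label{Lem:And}
Let $h_1,\dots,h_s$ be tests of width $q$ and let $v\in\Alt(X)$. Let $\varphi$ equal $v$ where all the tests vanish, and the identity elsewhere. Then $\mathsf Y_\varphi\in G$ and $|\mathsf Y_\varphi|\leq C2^sq^2$.
\end{lemma}

\begin{proof}
Since $v$ is a product of at most $d$ three-cycles, we may assume that it is a three-cycle. Choose a transposition $\tau$ with $\tau v\tau=v^{-1}$. Let $Z_k$ be the round of the function $\tau^{h_k}$. By Lemma \ref{Lem:Move}, and since $\id\times\tau\in H$, it belongs to $G$ and has length at most $Cq^2$.

Let $Y_k$ be the round associated with $v$ and the first $k$ tests. Then $Y_0\in H$, and
\[
Y_k=Y_{k-1}^{-1}Z_kY_{k-1}^{-1}Z_k .
\]
Indeed, where the first $k-1$ tests vanish, the right side applies $v^{-2}=v$ if $h_k=0$, and $v^{-1}\tau v^{-1}\tau=\id$ if $h_k=1$. Elsewhere it applies the identity. Hence $|Y_k|\leq2|Y_{k-1}|+Cq^2$.
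\end{proof}

\section{Rounds with independent values}

\begin{proposition}\label{Prop:Hash}
Let $\Theta\geq1$ be an integer and $0<\delta\leq1/2$. There is a random function $\varphi:X^\Z\to\Alt(X)$ with
\[
\mathsf Y_\varphi\in G,\qquad|\mathsf Y_\varphi|\leq C\Theta^4\log(\Theta/\delta),
\]
which has the following property. Let $\mathcal Z$ be any set of at most $\Theta$ sequences, each of period at most $\Theta$. Conditionally on an event of probability at least $1-\delta$, the values $\varphi(z)$, $z\in\mathcal Z$, are independent and uniform in $\Alt(X)$.
\end{proposition}

\begin{proof}
Two distinct sequences of periods $p,p'\leq\Theta$ differ at some position in $[0,2\Theta)$. Indeed, their difference as integer sequences satisfies the recurrence $(\sigma^p-1)(\sigma^{p'}-1)z=0$, of order $p+p'$.

Choose $s$ with $2\Theta\leq2^s<4\Theta$. Let $\mathbf h:X^\Z\to\F_2^s$ consist of $s$ independent tests of width $2\Theta$, with all the $b$ and $a_m$ independent and uniform. For distinct $z,z'\in\mathcal Z$, the pair $(\mathbf h(z),\mathbf h(z'))$ is uniform.

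Say that $\mathbf h$ \emph{isolates} $z$ if $z$ is its only zero in $\mathcal Z$. This has probability at least $2^{-s}(1-\Theta2^{-s})\geq1/(8\Theta)$. Take $M=\lceil8\Theta\log(\Theta/\delta)\rceil$ independent copies $\mathbf h_1,\dots,\mathbf h_M$. With probability at least $1-\delta$, each $z\in\mathcal Z$ is isolated by some $\mathbf h_{k(z)}$.

Let $v_1,\dots,v_M$ be uniform in $\Alt(X)$ and independent of everything else, and set
\[
\varphi(x)=\prod_{k=1}^Mv_k^{\one(\mathbf h_k(x)=0)}.
\]
On the above event, $v_{k(z)}$ occurs once in $\varphi(z)$ and in no other value of $\varphi$ on $\mathcal Z$. Conditioning on the tests and on the remaining $v_k$ proves the independence and the uniformity. By Lemma \ref{Lem:And}, $|\mathsf Y_\varphi|\leq CM\Theta^3$.
\end{proof}

In particular, for any finite set of periodic sequences and any prescribed values in $\Alt(X)$ on this set, $G$ contains rounds $\mathsf Y_\varphi$ and $\mathsf X_\varphi$ with these values.

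\chapter{Transitivity and Mixing}\label{Ch:Mixing}

\section{The effect of a random round}

Consider finitely many periodic elements of $\Omega$. An \emph{ideal round} is a random round for which the values of $\varphi$ on the distinct shifts of their controls are independent and uniform in $\Alt(X)$. Every outcome of an ideal round is realized by an element of $G$. We use repeatedly that a uniform element of $\Alt(X)$ sends a given letter to a uniform letter.

\begin{lemma}\label{Lem:Ideal}
Let $T\geq2$ and apply an ideal round $\mathsf Y_\varphi$.
\begin{enumerate}
\item Let $(x,y)\in\Omega_T$, where $x$ has period $p$. The probability that $y'$ has period less than $T$ is at most $\frac p2d^{-p/2}$, which is at most $\frac13$.
\item Let $(x,y),(\tilde x,\tilde y)\in\Omega_T$ lie in distinct necklaces, where $x$ and $\tilde x$ have period $T$. The probability that $\tilde y'$ is a shift of $y'$ is at most $(T-1)d^{-T/2}$.
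\end{enumerate}
The same holds with the tracks exchanged.
\end{lemma}

\begin{proof}
Write $\varphi_j=\varphi(\sigma^jx)$. These are independent variables indexed by $j$ modulo the period of $x$.

(1) If $y'$ has period less than $T$, then it is $s$-periodic with $s=T/q$ for a prime divisor $q$ of $T$. Suppose that $p$ divides $s$. Then $y$ is $s$-periodic whenever $y'$ is, and this contradicts $(x,y)\in\Omega_T$.

So $s$ has order $q$ in $\Z/p$, and $q$ divides $p$. Choose an integer $j$ in each of the $p/q$ cosets of the subgroup generated by $s$. The $p$ letters $y'_{j+ks}$, $0\leq k<q$, are independent and uniform. They are constant on each coset with probability $d^{-p(1-1/q)}\leq d^{-p/2}$. Finally, $p$ has at most $p/2$ prime divisors.

(2) If $\tilde x$ is not a shift of $x$, then $y'$ and $\tilde y'$ are independent uniform $T$-periodic sequences. The probability is at most $Td^{-T}\leq(T-1)d^{-T/2}$.

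Otherwise we shift the second element so that $\tilde x=x$. Then $\tilde y\neq y$, and so $\tilde y'\neq y'$. For $s\neq0$ in $\Z/T$, the equality $\tilde y'=\sigma^sy'$ reads
\[
\varphi_j(\tilde y_j)=\varphi_{j+s}(y_{j+s})\qquad(j\in\Z/T).
\]
Reveal the $\varphi_j$ along each cycle of $j\mapsto j+s$. Each of them except the first must satisfy a condition of conditional probability $1/d$. The cycles have length at least two, so there are at least $T/2$ conditions. We sum over $s$.
\end{proof}

For a tuple of $\Omega_{T_1}\times\dots\times\Omega_{T_n}$, we say that its first tracks are \emph{separated} if they have periods $T_1,\dots,T_n$ and none is a shift of another. We use the same term for the second tracks. If the controls are separated, an ideal round makes the updated tracks independent and uniform among the $T_i$-periodic sequences. In particular, an element of $G$ can give them any prescribed values.

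\section{Proof of the transitivity}

\begin{lemma}[Pairs]\label{Lem:Pairs}
For $T\geq2$, the group $G$ is transitive on $\Xi_{(T,T)}$.
\end{lemma}

\begin{proof}
Start from $((x,y),(\tilde x,\tilde y))$. By Lemma \ref{Lem:Ideal}(1), an ideal round $\mathsf Y_\varphi$ gives period $T$ to both second tracks with probability at least $1/3$. So we may assume that $y$ and $\tilde y$ have period $T$.

Next, an ideal round $\mathsf X_\varphi$ fails with probability at most $(\frac{3T}2-1)d^{-T/2}<1$ to make $x$ of period $T$ and $\tilde x$ different from all shifts of $x$. So we may assume these two properties as well.

A round $\mathsf Y_\varphi$ with $\varphi$ trivial on the shifts of $\tilde x$ now leaves $\tilde y$ unchanged and gives $y$ any $T$-periodic value. The repetitions of $10\cdots0$ and $20\cdots0$ have period $T$ and are not shifts of each other, so we can make the second tracks separated. One more round sends the first tracks to these two fixed sequences, and a last round sends the second tracks to zero. Hence all pairs lie in the same orbit.
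\end{proof}

\begin{lemma}[One period]\label{Lem:OnePeriod}
The image $G_T$ of $G$ in $\mathcal W_T$ contains $\mathcal A_T$.
\end{lemma}

\begin{proof}
For $T=1$ we have $\mathcal A_1=A$. Let $T\geq2$.

{\bf 1.} By Lemma \ref{Lem:Pairs}, $G_T$ is $2$-transitive on necklaces. Fix $x^0\in X^\Z$ of period $T$. Let $u\in G_T$ be a round $\mathsf Y_\varphi$ such that $\varphi(x^0)$ is a three-cycle and $\varphi$ is trivial on all other $T$-periodic sequences. A necklace whose first track is a shift of $x^0$ has a unique element of the form $(x^0,y)$. So $u$ moves $3d^{T-1}$ necklaces and fixes the others pointwise.

By Lemma \ref{Lem:Count}, $3d^{T-1}<\ell_T/3$. Theorem \ref{Th:Groups}(1) shows that $G_T$ induces every even permutation of the necklaces.

{\bf 2.} Consequently $u$ has a conjugate $v$ in $G_T$ such that the supports of $u$ and $v$ have exactly one necklace $\alpha$ in common. Let $\pi$ be the product of the transpositions $(\omega,u\omega)$ over $\omega\in\alpha$. Then $uvu^{-1}=\pi v\pi$, and so
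\[
\zeta:=uvu^{-1}v^{-1}=\pi\,(v\pi v^{-1})=\prod_{\omega\in\alpha}(\omega,u\omega)(v\omega,u\omega).
\]
This element cycles the three necklaces $\alpha,u\alpha,v\alpha$ and fixes the others pointwise. It belongs to $\mathcal A_T$, being a commutator. Its conjugates in $G_T$ induce all three-cycles of necklaces.

{\bf 3.} Take $\omega\in\alpha$. By Lemma \ref{Lem:Pairs}, some $k\in G_T$ fixes $\omega$ and sends $\zeta\omega$ to $\sigma\zeta\omega$. The element $\gamma=\zeta^{-1}k\zeta k^{-1}$ sends $\omega$ to $\sigma\omega$ and is supported on at most four necklaces. Thus $\gamma=R_\alpha\gamma_0$, with $\gamma_0$ supported on at most three other necklaces.

Let $\zeta'$ be a conjugate of $\zeta$ which cycles $\alpha$ with two necklaces outside the support of $\gamma$. It commutes with $\gamma_0$, so
\[
\zeta'\gamma\zeta'^{-1}\gamma^{-1}=R_{\zeta'\alpha}R_\alpha^{-1}.
\]
By conjugation, $G_T$ contains $R_\beta R_{\beta'}^{-1}$ for all necklaces $\beta,\beta'$. These elements generate the rotations of sum zero. Together with the conjugates of $\zeta$, they generate $\mathcal A_T$.
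\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Trans}]
The group $\mathcal A_T$ is the semidirect product of the rotations of sum zero by $\Alt(\ell_T)$, where $\ell_T\geq9$. It is perfect. Indeed $\Alt(\ell_T)$ is perfect, and $R_\beta R_{\beta'}^{-1}$ is the commutator of a three-cycle sending $\beta'$ to $\beta$ with $R_{\beta'}R_{\beta''}^{-1}$, where $\beta''$ is fixed by the three-cycle. A simple quotient of $\mathcal A_T$ is therefore nonabelian and kills the rotations, so it is $\Alt(\ell_T)$. By Lemma \ref{Lem:Count}, these groups are not isomorphic for different $T$.

The image of $[G,G]$ lies in $\prod_{T\leq t}\mathcal A_T$. By Lemma \ref{Lem:OnePeriod} and perfectness, it projects onto each factor. The groups $\prod_{T<t}\mathcal A_T$ and $\mathcal A_t$ have no simple quotient in common. So Goursat's lemma and an induction on $t$ show that this image is the whole product.

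Finally, $\Alt(\ell_T)$ is $(\ell_T-2)$-transitive, and any rotations of $\ell_T-2$ necklaces can be compensated on another necklace. Hence the product is transitive on $\Xi_\bT$ when $\bT$ is admissible.
\end{proof}

\section{Proof of the mixing}

We prove Proposition \ref{Prop:Mix}. Set $\epsilon=\max_iT_id^{-T_i/2}$. The hypothesis $T_i\geq20\log(2n)$ and $d\geq3$ give $n^2\epsilon\leq1/100$. Let $k$ be the least integer such that $n3^{-k}\leq1/64$. Starting from $\xi\in\Xi_\bT$, we apply $k+3$ ideal rounds with fresh randomness, alternately of the two kinds. The tuple stays in $\Xi_\bT$ throughout.

{\bf 1.} Fix $i$. Let $p_j$ be the probability that the track of the $i$-th entry updated in round $j$ has period less than $T_i$. This track is the control of round $j+1$. By Lemma \ref{Lem:Ideal}(1), $p_1\leq1/3$ and $p_{j+1}\leq p_j/3+\epsilon/2$. Hence $p_k\leq3^{-k}+\epsilon$. So, except with probability $n3^{-k}+n\epsilon$, the controls of round $k+1$ have periods $T_1,\dots,T_n$.

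{\bf 2.} On this event, by both items of Lemma \ref{Lem:Ideal}, the tracks updated in round $k+1$ are separated except with probability
\[
\frac{n\epsilon}2+\binom n2\epsilon=\frac{n^2\epsilon}2 .
\]
Note that sequences of different periods are never shifts of each other.

{\bf 3.} In that case, round $k+2$ makes the other tracks independent and uniform. These are again separated except with probability $n^2\epsilon/2$. Round $k+3$ then makes the remaining tracks uniform and independent of them.

The final tuple can therefore be coupled with a tuple of independent uniform $T_i$-periodic elements of $\Omega$, with probability of failure at most $n3^{-k}+n\epsilon+n^2\epsilon$. The latter tuple belongs to $\Xi_\bT$ as soon as its first tracks are separated, so its law is within $n^2\epsilon/2$ of the uniform law on $\Xi_\bT$. The total error is at most
\[
\frac1{64}+\frac52n^2\epsilon\leq\frac3{64}.
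\]

It remains to replace the ideal rounds by independent copies of the rounds of Proposition \ref{Prop:Hash}, with $\delta=1/(64(k+3))$. At each step the controls have at most $\Theta$ distinct shifts, all of period at most $\Theta$. So the replacement changes the law by at most $(k+3)\delta=1/64$. The product $\gamma$ of these rounds has a law which does not depend on $\xi$. Since $k\leq C\log(2\Theta)$, we have
\[
|\gamma|\leq C\Theta^4\log^2(2\Theta)\leq C\Theta^5.
\]
This proves Proposition \ref{Prop:Mix} and completes the proof of Theorem \ref{Th:Main}.\qed

\backmatter
\begin{thebibliography}{99}

\bibitem{AT} R. Arratia and S. Tavar\'e, \emph{The cycle structure of random permutations}, Ann. Probab. \textbf{20} (1992), 1567--1591.

\bibitem{Bar} D. A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989), 150--164.

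\bibitem{BST} D. A. M. Barrington, H. Straubing and D. Th\'erien, \emph{Non-uniform automata over groups}, Inform. and Comput. \textbf{89} (1990), 109--132.

\bibitem{BKP18} B. Bertini, P. Kos and T. Prosen, \emph{Exact spectral form factor in a minimal model of many-body quantum chaos}, Phys. Rev. Lett. \textbf{121} (2018), 264101.

\bibitem{BKP21} B. Bertini, P. Kos and T. Prosen, \emph{Random matrix spectral form factor of dual-unitary quantum circuits}, Comm. Math. Phys. \textbf{387} (2021), 597--620.

\bibitem{BK} M. Boyle and W. Krieger, \emph{Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. \textbf{302} (1987), 125--149.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. \textbf{306} (1988), 71--114.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. \textbf{21} (1993), 2131--2156.

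\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{LS} M. W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 266--314.

\bibitem{LR} M. Luby and C. Rackoff, \emph{How to construct pseudorandom permutations from pseudorandom functions}, SIAM J. Comput. \textbf{17} (1988), 373--386.

\bibitem{OHKPB} P. Orlov, D. X. Horv\'ath, K. Klobas, T. Prosen and B. Bertini, \emph{Spectral chaos in discrete classical systems}, arXiv:2612.31305 (2026).

\bibitem{Salo} V. Salo, \emph{Universal groups of cellular automata}, Colloq. Math. \textbf{169} (2022), 39--77.

\bibitem{VV} L. G. Valiant and V. V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. \textbf{47} (1986), 85--93.

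\end{thebibliography}
\end{document}
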